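\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Zh}{\widehat{\ZZ}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\Lo}{\otimes^{\mathbb{L}}}
\newcommand{\cRing}{\mathrm{cRing}}
\newcommand{\uni}{\mathrm{uni}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\holim}{holim}

\title{The schematization problem by way of acyclic rings}
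\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of To\"en's theorem on the affinization over $\ZZ$ of a
simply connected space $X$ of finite type. We evaluate the affinization on rings
over which the affinizations of the $K(\ZZ,n)$ have connected spaces of points.
Such rings cover every ring in the fpqc topology, and this gives the homotopy
sheaves. On one of them the value of the affinization is $X$ itself, and this
gives the retraction and the injectivity properties.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The schematization problem of \cite{Gr} asks for algebro-geometric objects over
$\ZZ$ that model homotopy types. To\"en's candidate \cite{To1} is the
affinization $(X\otimes\ZZ)^{\uni}$, the spectrum of the cosimplicial ring of
integral cochains on $X$. Its fibres over $\QQ$ and $\FF_p$ are described in
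\cite{To1}. The description over $\ZZ$ was conjectured there and established in
\cite{To2}. It involves the Hilbert additive group $\HH$, the spectrum of the
ring of integer-valued polynomials. This paper gives a simpler proof of the whole
of that result.

\begin{thm}[{To\"en \cite[Th.~0.1]{To2}}]\label{main}
Let $X$ and $Y$ range over simply connected spaces of finite type.
\begin{enumerate}
\item There are natural isomorphisms of fpqc sheaves
\[\pi_i\big((X\otimes\ZZ)^{\uni}\big)\simeq\pi_i(X)\otimes\HH .\]
\item The unit $i_X\colon X\to(X\otimes\ZZ)^{\uni}(\ZZ)$ has a retraction $r_X$,
functorial in $X$. It respects induced maps on homotopy: for every morphism
$f\colon(X\otimes\ZZ)^{\uni}\to(Y\otimes\ZZ)^{\uni}$, the isomorphisms of $(1)$
identify $\pi_i(f)$ with $\pi_i(r_Y\circ f(\ZZ)\circ i_X)\otimes\HH$.
\item The map
$\Map(X,Y)\to\Map\big((X\otimes\ZZ)^{\uni},(Y\otimes\ZZ)^{\uni}\big)$ has a
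retraction. In particular it is injective on all homotopy groups.
\item If $(X\otimes\ZZ)^{\uni}\simeq(Y\otimes\ZZ)^{\uni}$, then $X\simeq Y$.
\end{enumerate}
\end{thm}

Call a ring $R$ \emph{acyclic} if the space $(K(\ZZ,n)\otimes\ZZ)^{\uni}(R)$ is
connected for all $n\geq1$. The proof consists of three statements.
\begin{itemize}
\item Every ring has a faithfully flat acyclic algebra
(Proposition~\ref{cover}).
\item If $R$ is acyclic, the homotopy groups of the space
$(X\otimes\ZZ)^{\uni}(R)$ are the $\pi_i(X)\otimes\HH(R)$
(Theorem~\ref{points}).
\item There is an acyclic ring $\Lambda$, faithfully flat over $\ZZ$, with
$\HH(\Lambda)=\ZZ$ (Proposition~\ref{lambda}).
\end{itemize}
The first two give (1). The last two give
\[X\simeq(X\otimes\ZZ)^{\uni}(\Lambda).\]
Thus \emph{evaluation at a single commutative ring is a left inverse of the
affinization functor}, and (2), (3) and (4) follow formally.

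In \cite{To2}, most of the work for (1) goes into showing that $K(\HH,n)$ is an
affine stack. That step presents $\HH$ inside the big Witt vectors, uses a
fibrewise flatness criterion, and proves the vanishing of a $\lim^1$ of fpqc
sheaves. The cohomology of $K(\HH,n)$ is then computed from the rational and
$p$-adic theorems of \cite{To1}. None of these steps occurs here, and we form no
limit of sheaves. For (2), To\"en describes $(X\otimes\ZZ)^{\uni}(\ZZ)$ by means
of the free loop spaces of the $p$-completions of $X$, and then removes the loops,
functorially in $X$, using homotopy fixed points of Frobenius. Here that
construction is replaced by an elementary lemma on subrings in which $X$ does not
appear. We keep from \cite{To2} the Postnikov induction based on the
Eilenberg--Moore theorem, and the idea of an arithmetic square, which is also
central in \cite{Ma2}. Our retraction depends on the choice of $\Lambda$, made
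once for all $X$ with the axiom of choice. We do not compare it with To\"en's.

We close with the relation to other work. Mandell \cite{Ma2} proved the
counterparts of (3) and (4) for $E_\infty$-algebras. Following Ekedahl \cite{Ek},
Horel \cite{Ho} and Kubrak--Shuklin--Zakharov \cite{KSZ} computed the cohomology
of $K(\HH,n)$ directly. This shortens one step of \cite{To2}, but that computation
gives neither the affineness of $K(\HH,n)$ nor the retraction. These authors, and
Antieau \cite{An}, recover $X$ from its cochains equipped with a binomial
structure. The ring $\Lambda$ recovers $X$ with no extra structure, as
$\overline{\FF}_p$ does for $p$-complete spaces in \cite{Ma1}. We have not found
such a ring in the literature. The closest antecedent of our proof of (1) is the
theory of coconnective faithful flatness of Mathew and Mondal \cite[\S2]{MM}; see
also \cite[\S4]{Lu}. The technique of Proposition~\ref{cover} is theirs, and we
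prove in full the case that we need. From \cite{MM} we assume only the general
fact (C) below, which is implicit in the use of the Eilenberg--Moore theorem in
\cite{To2} as well.

\section{Background on affine stacks}

Rings are commutative. A space is of \emph{finite type} if each of its integral
homology groups is finitely generated. For a simply connected space it is
equivalent to ask this of the homotopy groups \cite{Se}. For a ring $k$ we write
$k^X$ for the cosimplicial ring of cochains on $X$; it is the homotopy limit over
$X$ of the constant diagram $k$. We use four general facts.

\smallskip\noindent
\textbf{(A)} \cite[Th.~2.1.2]{To1} Cosimplicial rings form a cofibrantly generated
simplicial model category, with the quasi-isomorphisms as equivalences and the
degreewise surjections as fibrations. The associated $\infty$-category $\cRing$ is
presentable, and its limits and filtered colimits are computed on underlying
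complexes. Ordinary rings form the full subcategory of objects with cohomology in
degree $0$. If $Q$ is cofibrant and $R$ is an ordinary ring, $\Map(Q,R)$ is the
Kan complex $\Hom(Q^\bullet,R)$. The free object $\ZZ[x_n]$ on a cocycle of degree
$n$ satisfies $\pi_0\Map(\ZZ[x_n],S)=H^n(S)$.

\smallskip\noindent
\textbf{(B)} \cite[Cor.~2.2.3 and \S2.3]{To1} Sending $A$ to the functor
$R\mapsto\Map(A,R)$ on ordinary rings is an anti-equivalence from $\cRing$ to
affine stacks. The affinization of $X$ corresponds to $\ZZ^X$. We abbreviate it to
$UX$:
\[UX(R)=(X\otimes\ZZ)^{\uni}(R)=\Map(\ZZ^X,R).\]

\smallskip\noindent
\textbf{(C)} Given $S\leftarrow A\to S'$ in $\cRing$, if the complex $S\Lo_AS'$
has no negative cohomology, then it is the underlying complex of the pushout.
Indeed, $\cRing$ is the full subcategory of derived rings with no negative
cohomology (\cite{MM}; see also the introduction of \cite{AHKN}), and pushouts of
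derived rings are derived tensor products \cite[Prop.~4.2.27]{Ra}.

\smallskip\noindent
\textbf{(D)} (Eilenberg--Moore \cite{EM,Sm}) If $Z=X\times^h_SY$, with all four
spaces of finite type and $S$ simply connected, then
$\ZZ^X\Lo_{\ZZ^S}\ZZ^Y\to\ZZ^Z$ is a quasi-isomorphism. (This follows from the
statement over fields by tensoring with $\QQ$ and with each $\FF_p$.)

\smallskip
By (C) and (D), on spaces of finite type the functor $X\mapsto UX(R)$ preserves
finite products, and fibre sequences with simply connected base. For such $X$ we
also have $\ZZ^X\Lo k\simeq k^X$ for any ring $k$. So by (C), for every
$k$-algebra $R$,
\begin{equation}\label{bc}
UX(R)\simeq\Map_k(k^X,R),
\end{equation}
the mapping space of cosimplicial $k$-algebras. Finally, by (A), the functor
$R\mapsto UX(R)$ takes products, fibre products $R_1\times_{R_0}R_2$ with
$R_1\oplus R_2\to R_0$ surjective, and limits of towers of surjections to homotopy
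limits.

\section{The Hilbert group $\HH$ and the circle}

Let $B\subset\QQ[t]$ be the ring of integer-valued polynomials, and let
$\HH=\Spec B$. The $\binom tn$ form a $\ZZ$-basis of $B$, and $B^{\otimes r}$ is
the ring of integer-valued polynomials in $r$ variables; see \cite[\S2]{El}. By
substitution, every integer-valued polynomial map $\ZZ^r\to\ZZ$ therefore defines
a morphism $\HH^r\to\HH$, and every identity between such maps holds on $\HH$. In
particular $\HH(R)$ is a ring, in which the integer $m$ is evaluation at $m$. The
\emph{Hilbert additive group} is $\HH$ with its addition.

If $R$ is torsion-free, taking the image of $t$ identifies $\HH(R)$ with the
subring of those $a\in R$ for which all $\binom an$ lie in $R$. So $\HH(R)=R$ when
$R$ is $\ZZ$, the ring $\ZZ_p$ of $p$-adic integers, or a $\QQ$-algebra. The next
lemma is familiar from the theory of binomial rings and $\delta$-rings.

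\begin{lem}\label{tf}
For every ring $R$, the group $\HH(R)$ is torsion-free.
\end{lem}

\begin{proof}
For a prime $p$, the polynomial $\delta(t)=(t-t^p)/p$ lies in $B$. It satisfies
$\delta(0)=0$ and $t=\delta(pt)+(pt)\,p^{p-2}t^{p-1}$. These identities hold in
$\HH(R)$, so $pa=0$ implies $a=0$.
\end{proof}

The following statement is \cite[Cor.~3.5]{To2}, where it is deduced from the
affineness of $K(\HH,1)$. We prove it directly, by the usual Eilenberg--Moore
argument for nilpotent actions (compare \cite{Dw}).

\begin{prop}\label{circle}
The loop space $\Omega\,US^1(R)$ is discrete, and as a group it is naturally
isomorphic to $\HH(R)$. The unit $S^1\to US^1(R)$ induces the canonical map
$\ZZ\to\HH(R)$.
\end{prop}

\begin{proof}
Put $A=\ZZ^{S^1}$. View an abelian group $M$ with an automorphism $\sigma$ as a
local system on $S^1$. Its cochains form an $A$-module $\Gamma(M)$, with underlying
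complex $\sigma-1\colon M\to M$. Restriction to the base point gives a map
\[\Gamma(M)\Lo_A\ZZ\longrightarrow M .\]
This is a quasi-isomorphism for the trivial system $\ZZ$, and the class of $M$ for
which it is one is closed under extensions and increasing unions. The class
therefore contains $B$, with $\sigma P(t)=P(t+1)$: filter $B$ by degree and use
$(\sigma-1)\binom tn=\binom t{n-1}$. The same formula shows that
$\Gamma(B)\simeq\ZZ$. By (C), the left square below is a pushout in $\cRing$.
\[
\xymatrix{A\ar[r]\ar[d]&\Gamma(B)\ar[d]&&A\ar[r]\ar[d]&\Gamma(\ZZ^{\ZZ})\ar[d]\\
\ZZ\ar[r]&B&&\ZZ\ar[r]&\ZZ^{\ZZ}}
\]
The inclusion of $B$ in the ring $\ZZ^\ZZ$ of all functions on $\ZZ$ maps it to
the right square. The right square consists of the cochains of the universal
covering of $S^1$, with its fibre $\Omega S^1=\ZZ$. Both upper right corners are
equivalent to $\ZZ$. Hence $B$ is the pushout of $\ZZ\leftarrow A\to\ZZ$, both maps
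being given by the base point, and the canonical map from this pushout to
$\ZZ^{\Omega S^1}$ is the inclusion.

Applying $\Map(-,R)$ gives $\Omega\,US^1(R)\simeq\Hom(B,R)$, and the loop $m$ of
$S^1$ goes to evaluation at $m$. Composition of loops is natural in $R$, so it is
a morphism $\HH^2\to\HH$. It agrees with addition on $\ZZ^2$. Since an element of
$B\otimes B$ is determined by its values on $\ZZ^2$, it is the addition.
\end{proof}

\section{Acyclic rings and the affinization of $K(\ZZ,n)$}

For $n\geq1$ put $F_n=UK(\ZZ,n)$. The path fibrations give
$\Omega F_{n+1}(R)\simeq F_n(R)$. By Proposition~\ref{circle}, for every ring $R$,
\begin{equation}\label{Fn}
\pi_iF_n(R)=
\begin{cases}
\pi_0F_{n-i}(R)&\text{if } i<n,\\
\HH(R)&\text{if } i=n,\\
0&\text{if } i>n,
\end{cases}
\end{equation}
and the unit $K(\ZZ,n)\to F_n(R)$ induces $\ZZ\to\HH(R)$ on $\pi_n$.

\begin{df}
A ring $R$ is \emph{acyclic} if $F_n(R)$ is connected for all $n\geq1$. By
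\eqref{Fn}, each $F_n(R)$ is then a $K(\HH(R),n)$.
\end{df}

\begin{prop}\label{cover}
Every ring $R$ has a faithfully flat algebra that is acyclic.
\end{prop}

\begin{proof}
Call a complex $M$ of $R$-modules \emph{positive} if $M\Lo_RN$ has no negative
cohomology for every $R$-module $N$. Positive complexes are closed under
extensions, under filtered colimits, and under tensoring over $\ZZ$ with complexes
of torsion-free groups placed in degrees $\geq0$. Call a map $R\to S$ in $\cRing$
\emph{good} if its cone is positive. Then $S$ is positive too.

Let $A$ be one of the cosimplicial rings $\ZZ[x_n]$ or $\ZZ^{K(\ZZ,n)}$, with
$n\geq1$, where we use a model of $K(\ZZ,n)$ with one vertex. Then $A$ is
degreewise torsion-free and $A^0=\ZZ$. So $A$ has an augmentation $A\to\ZZ$, and
the cone $\bar A$ of $\ZZ\to A$ is represented by a complex of torsion-free groups
in degrees $\geq1$.

Suppose that $R\to S$ is good, and let $x\colon A\to S$ be any map. The bar
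construction gives $S'=S\Lo_A\ZZ$ an exhaustive increasing filtration by complexes
of $R$-modules. It starts with $S$, and its subsequent quotients are
\[S\otimes(\bar A[1])^{\otimes r},\qquad r\geq1 .\]
These are positive. So $S'$ is the pushout in $\cRing$, by (C), and $R\to S'$ is
good. In $S'$ the map $x$ becomes homotopic to the trivial map $A\to\ZZ\to S'$.

Now apply the small object argument. Choose a regular cardinal $\kappa$ such that
all the above $A$ are $\kappa$-compact, and define $(S_\alpha)_{\alpha\leq\kappa}$
as follows. Put $S_0=R$ and take colimits at limit ordinals. Obtain $S_{\alpha+1}$
from $S_\alpha$ by making trivial, in transfinite succession, all homotopy classes
of maps $A\to S_\alpha$ for all $A$. Then $S=S_\kappa$ is good. Every map $A\to S$
factors through some $S_\alpha$ with $\alpha<\kappa$, so $\Map(A,S)$ is connected.

For $A=\ZZ[x_n]$ this says that $H^n(S)=0$ for $n\geq1$, so $S$ is an ordinary
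ring. For $A=\ZZ^{K(\ZZ,n)}$ it says that $S$ is acyclic. Goodness says that
$\mathrm{Tor}_i^R(S,N)=0$ for $i>0$ and that $N\to S\otimes_RN$ is injective, for
every $N$. So $S$ is faithfully flat.
\end{proof}

In particular the only nontrivial homotopy sheaf of $F_n$ is $\HH$, in degree $n$.
Thus $(K(\ZZ,n)\otimes\ZZ)^{\uni}\simeq K(\HH,n)$, and the affineness of
$K(\HH,n)$ comes out as a consequence. We shall not need it.

\section{The homotopy sheaves}

\begin{thm}\label{points}
Let $X$ be a pointed simply connected space of finite type, and let $R$ be an
acyclic ring. Then $UX(R)$ is simply connected, and there are isomorphisms
\[\pi_n(X)\otimes\HH(R)\simeq\pi_n(UX(R)),\qquad n\geq2,\]
natural in $X$ and $R$. The unit $X\to UX(R)$ induces $a\mapsto a\otimes1$.
\end{thm}

\begin{proof}
Write $\Phi(X)=UX(R)$. Let $M$ be a finitely generated abelian group and let
$n\geq2$. An element $a\in M$ gives a map $K(\ZZ,n)\to K(M,n)$, and hence a
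homomorphism $a_*\colon\HH(R)\to\pi_n\Phi(K(M,n))$. The functor
$M\mapsto\pi_n\Phi(K(M,n))$ preserves finite products, so it is additive. Hence
$a\otimes h\mapsto a_*h$ defines a natural map
\[\theta\colon M\otimes\HH(R)\longrightarrow\pi_n\Phi(K(M,n)),\]
which is bijective when $M$ is free. If $X_n$ is the $n$-th Postnikov section of
$X$, we obtain natural maps
\begin{equation}\label{zig}
\pi_n(X)\otimes\HH(R)\xrightarrow{\ \theta\ }\pi_n\Phi(K(\pi_nX,n))
\longrightarrow\pi_n\Phi(X_n)\longleftarrow\pi_n\Phi(X).
\end{equation}
They are defined for every ring $R$. By naturality of the unit, they match
$a\otimes1$ with the image of $a$ in $\pi_n\Phi(X)$. We show that they are
bijective when $R$ is acyclic.

Choose a resolution $0\to M_1\to M_0\to M\to0$ by free groups of finite rank. Then
$\Phi(K(M_j,n))$ is a $K(M_j\otimes\HH(R),n)$. The functor $\Phi$ preserves the
two fibre sequences contained in
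\[K(M_1,n)\to K(M_0,n)\to K(M,n)\to K(M_1,n+1).\]
The second shows that $\Phi(K(M,n))$ is connected. The first shows that its only
homotopy groups are the cokernel and the kernel of
$M_1\otimes\HH(R)\to M_0\otimes\HH(R)$, in degrees $n$ and $n+1$. The kernel
vanishes by Lemma~\ref{tf}. So $\Phi(K(M,n))$ is a $K(M\otimes\HH(R),n)$ and
$\theta$ is bijective.

Next, $\Phi$ preserves the fibre sequences $K(\pi_nX,n)\to X_n\to X_{n-1}$. By
induction from $X_1=*$, the space $\Phi(X_n)$ is simply connected and
$n$-truncated, its $(n-1)$-truncation is $\Phi(X_{n-1})$, and the middle map of
\eqref{zig} is bijective.

Finally, $X\to X_n$ is a cohomology isomorphism in degrees $\leq n$. Hence
$\ZZ^X\simeq\colim_n\ZZ^{X_n}$ and $\Phi(X)\simeq\holim_n\Phi(X_n)$. This is the
limit of a Postnikov tower of spaces, so the $n$-truncation of $\Phi(X)$ is
$\Phi(X_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}$(1)$]
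The homotopy sheaves of $UX$ are the sheaves associated with the presheaves
$R\mapsto\pi_n(UX(R))$. By Proposition~\ref{cover}, a map of presheaves that is
bijective on acyclic rings is locally injective and locally surjective, so it
induces an isomorphism of fpqc sheaves. Apply this to the three maps \eqref{zig}
for $n\geq2$, and to the map to a point for $n=0,1$.
\end{proof}

Since $UX$ is a simply connected stack, its homotopy sheaves at different base
points are canonically isomorphic. So $\pi_n(f)$ makes sense for every morphism
$f\colon UX\to UY$, pointed or not.

\section{Injectivity of affinization}

We construct $\Lambda$ as a fibre product of acyclic rings of two kinds. For a
perfect field $k$ of characteristic $p$, let $W(k)$ be the complete discrete
valuation ring with uniformizer $p$ and residue field $k$. The next lemma is a
special case of known results (compare \cite[\S2.5]{To1}, \cite[Th.~1.8]{Ma2} and
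\cite[Cor.~4.6]{To2}). Proposition~\ref{cover} and the standard Frobenius argument
give a direct proof.

\begin{lem}\label{local}
\begin{enumerate}
\item Every $\QQ$-algebra is acyclic.
\item If $k$ is an uncountable algebraically closed field of characteristic $p$,
then $W(k)$ is acyclic and $\HH(W(k))=\ZZ_p$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The algebra $H^*(K(\ZZ,n),\QQ)$ is free graded-commutative on the fundamental
class \cite{Se}. So $\ZZ[x_n]\otimes\QQ\to\QQ^{K(\ZZ,n)}$ is a quasi-isomorphism.
For a $\QQ$-algebra $R$, \eqref{bc} then gives $\pi_0F_n(R)=H^n(R)=0$.

(2) Fix $n\geq1$ and write $F=F_n$.

\emph{The space $F(k)$ is connected.} Since $\ZZ^{K(\ZZ,n)}$ has countable
cohomology, it has a degreewise countable cofibrant model $Q$. (Start with the
free object on cocycles generating the cohomology, kill the kernel of the map on
cohomology, and repeat countably often.) Let $x,y\colon Q^0\to k$ be two vertices
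of $F(k)=\Hom(Q^\bullet,k)$. Edges from $x$ to $y$ over $k$-algebras are
represented by $T=Q^1\otimes_{Q^0\otimes Q^0}k$. By Proposition~\ref{cover} such
an edge exists over some nonzero $k$-algebra, so $T\neq0$. The quotient of $T$ by
a maximal ideal is a field of countable dimension over $k$. It equals $k$, because
$k$ is uncountable and algebraically closed. So there is an edge over $k$.

\emph{The map $F(k[\epsilon])\to F(k)$ is an equivalence}, where $\epsilon^2=0$.
Frobenius is a natural endomorphism of cosimplicial $\FF_p$-algebras, and it is
the identity on $\FF_p^{K(\ZZ,n)}$. By \eqref{bc}, the Frobenius of $k[\epsilon]$
therefore acts on $F(k[\epsilon])$ as the identity, up to homotopy. It factors
through $k[\epsilon]\to k$, so our map has a left homotopy inverse. It also has a
section.

\emph{The map $F(W(k))\to F(k)$ is an equivalence.} Put $W_m=W(k)/p^m$. For
$m\geq1$ there is a ring isomorphism
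\[W_{m+1}\times_{W_m}W_{m+1}\simeq W_{m+1}\times_kk[\epsilon],\qquad
(a,\,a+p^mb)\mapsto(a,\,\bar a+\bar b\epsilon).\]
Apply $F$ and compare the first projections. By the previous step, the base change
of $g\colon F(W_{m+1})\to F(W_m)$ along itself is an equivalence. So the nonempty
homotopy fibres of $g$ are contractible. The source of $g$ is nonempty, and its
target is connected by induction on $m$. Hence $g$ is an equivalence, and we
conclude by $F(W(k))\simeq\holim_mF(W_m)$.

Thus $W(k)$ is acyclic, and by \eqref{Fn} the map $\HH(W(k))\to\HH(k)$ is
bijective. Frobenius acts trivially on $\HH(k)$, since $P^p-P\in pB$ for all
$P\in B$. So its lift to $W(k)$ fixes the subring $\HH(W(k))$ pointwise. This gives
$\HH(W(k))\subset\ZZ_p$, and equality holds because $\HH(\ZZ_p)=\ZZ_p$.
\end{proof}

Let $\cc=2^{\aleph_0}$. For each prime $p$ choose an algebraically closed field
$k_p$ of characteristic $p$ and cardinality $\cc$, and put
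\[C=\prod_pW(k_p),\qquad D=C\otimes\QQ,\qquad \A=\Zh\otimes\QQ\subset D .\]
By Lemma~\ref{local}, $C$ and $D$ are acyclic, and $\HH(C)=\Zh=\prod_p\ZZ_p$. The
ring $D$ has cardinality $\cc$. It is a subring of $\prod_pW(k_p)[1/p]$, and
$\A=D\cap\prod_p\QQ_p$. Recall also that $\QQ+\Zh=\A$ and $\QQ\cap\Zh=\ZZ$.

\begin{lem}\label{compl}
There is a $\QQ$-subalgebra $L\subset D$ with $L+\Zh=D$ and $L\cap\Zh=\ZZ$.
\end{lem}

\begin{proof}
Let $E\subset D$ be a $\QQ$-subalgebra of cardinality $<\cc$ with $E\cap\A=\QQ$,
and let $c\in D$. We claim that $E[c+z]\cap\A=\QQ$ for some $z\in\Zh$.

If $c$ lies in $E+\A=E+\Zh$, take $z$ with $c+z\in E$. Suppose that it does not.
Let $P=a_dt^d+\dots+a_0\in E[t]$, with $d\geq1$ and $a_d\neq0$. We compare the two
top coefficients, as one does when adjoining a sum to a difference field
\cite{Ka}:
\[P(c+t)=a_dt^d+(a_{d-1}+da_dc)\,t^{d-1}+\cdots .\]
If both were in $\A$, then $a_d$ would be a nonzero rational number and $c$ would
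lie in $E+\A$. So we can choose a prime $p$, depending on $P$, at which the
component of $P(c+t)$ is not in $\QQ_p[t]$. By Lagrange interpolation, this
component takes a value in $\QQ_p$ at no more than $d$ points of $\ZZ_p$. Call
these points forbidden. There are fewer than $\cc$ polynomials $P$, and each
$\ZZ_p$ has $\cc$ elements. So some $z=(z_p)\in\Zh$ has no forbidden component.
Then $P(c+z)\notin\A$ for every nonconstant $P\in E[t]$, which proves the claim.

Now write $D=\{c_\alpha:\alpha<\cc\}$. Put $E_0=\QQ$, put
$E_{\alpha+1}=E_\alpha[c_\alpha+z_\alpha]$ with $z_\alpha$ given by the claim, and
take unions at limit ordinals. The claim applies at each step because
$|E_\alpha|\leq\max(\aleph_0,|\alpha|)<\cc$. The union $L$ of the $E_\alpha$
satisfies $L+\Zh=D$ and $L\cap\A=\QQ$.
\end{proof}

\begin{prop}\label{lambda}
The ring $\Lambda=L\cap C$ is acyclic and faithfully flat over $\ZZ$, and
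$\HH(\Lambda)=\ZZ$.
\end{prop}

\begin{proof}
Since $L+C=D$, we have $F_n(\Lambda)\simeq F_n(L)\times^h_{F_n(D)}F_n(C)$. The
rings $L$, $D$ and $C$ are acyclic, so this is
\[K(L,n)\times^h_{K(D,n)}K(\Zh,n),\]
with maps inducing the inclusions on $\pi_n$. By Lemma~\ref{compl}, the difference
map $L\oplus\Zh\to D$ is onto with kernel $\ZZ$. So $F_n(\Lambda)$ is connected
and $\HH(\Lambda)=\pi_nF_n(\Lambda)=\ZZ$. Lastly, $\Lambda$ is torsion-free and
maps to every $k_p$, so it is faithfully flat over $\ZZ$.
\end{proof}

Theorem~\ref{points} and Proposition~\ref{lambda} give the following at once.

\begin{cor}\label{inverse}
For every simply connected space $X$ of finite type, the natural map
\[j_X\colon X\xrightarrow{\ i_X\ }UX(\ZZ)\longrightarrow UX(\Lambda)\]
is an equivalence.\qed
\end{cor}

\begin{proof}[Proof of Theorem~\ref{main}$(2)$--$(4)$]
By Corollary~\ref{inverse}, $j$ is an equivalence of $\infty$-functors from the
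identity to $X\mapsto UX(\Lambda)$. So evaluation at $\Lambda$ is a left inverse
of $U$, which proves (3) and (4). The composite
\[r_X\colon UX(\ZZ)\longrightarrow UX(\Lambda)\xrightarrow{\ j_X^{-1}\ }X\]
is a retraction of $i_X$, functorial in $X$.

It remains to treat induced maps. Let $f\colon UX\to UY$ be a morphism and put
$g=r_Y\circ f(\ZZ)\circ i_X$. Then
\begin{equation}\label{same}
f(\Lambda)\circ j_X\simeq j_Y\circ g\simeq Ug(\Lambda)\circ j_X .
\end{equation}
By (B), $f$ comes from a map $\ZZ^Y\to\ZZ^X$. By \eqref{bc}, the restriction of
$f$ to $\Lambda$-algebras is determined by the composite
$\ZZ^Y\to\ZZ^X\to\Lambda^X$. Under the equivalence
$\Map(\ZZ^Y,\Lambda^X)\simeq\Map(X,UY(\Lambda))$, this composite is
$f(\Lambda)\circ j_X$. The same applies to $Ug$. So, by \eqref{same}, $f$ and $Ug$
become homotopic over $\Spec\Lambda$. As $\Spec\Lambda\to\Spec\ZZ$ is an fpqc
cover, they induce the same maps on homotopy sheaves. Finally
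$\pi_i(Ug)=\pi_i(g)\otimes\HH$, by the naturality in (1).
\end{proof}

\begin{rmk}
For $X$ and $Y$ simply connected of finite type, Corollary~\ref{inverse} gives
\[\Map_\Lambda(\Lambda^Y,\Lambda^X)\simeq\Map(X,UY(\Lambda))\simeq\Map(X,Y).\]
So on these spaces affinization becomes fully faithful after the faithfully flat
base change $\ZZ\to\Lambda$.
\end{rmk}

\end{document}
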